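\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\MD}{\overline{\operatorname{MD}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Dimension of Feigenbaum Julia sets]
{Hausdorff dimension of Feigenbaum Julia sets\\ via an explicit metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
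We give a short proof of the theorem of Avila and Lyubich that a Feigenbaum
Julia set can have Hausdorff dimension less than two. The proof consists of one
pointwise inequality for a conformal metric, given by an explicit formula,
followed by a change of variables. It produces uncountably many examples,
with dimension at most $1+O(\log N/N)$ when all renormalization periods are at
least $N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

Upper bounds on the dimension of a Julia set usually come either from expansion
along the critical orbit or from holes visible at all scales. Neither is
available for a \emph{Feigenbaum} polynomial, that is, an infinitely
renormalizable quadratic polynomial of bounded type with \emph{a priori} bounds
(see \S\ref{defs}). Nevertheless, Avila and Lyubich proved the following
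\cite[Theorem~A]{AL1}.

\begin{thmA}[$\HD<2$]
The Julia set of some Feigenbaum quadratic polynomial has Hausdorff dimension
strictly smaller than $2$.
\end{thmA}

The purpose of this note is to give an elementary proof. It yields a more
precise statement, in which $\MD$ stands for the upper Minkowski dimension.

\begin{thmB}[Periods and Dimension]
There are absolute constants $N_0$ and $C$ with the following property. Let
$N\ge N_0$, and let $p_0,p_1,\dots$ be any integers with $p_n\ge N$. Then there
is a real polynomial $f(z)=z^2-a$, infinitely renormalizable with a priori
bounds, such that $R^nf$ has renormalization period $p_n$ for every $n$, and
\[
\HD(J(f))\le\MD(J(f))\le 1+C\,\frac{\log N}{N}.
\]
\end{thmB}

If the sequence $(p_n)$ is bounded, then $f$ is a Feigenbaum polynomial, and
different sequences give different polynomials. So Theorem~B implies Theorem~A,
with uncountably many examples. It also contains the result of \cite{AL2} that
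the dimension can be arbitrarily close to $1$.

\subsection{Methods}

The Chebyshev polynomial $z^2-2$ has degree $2$, and it multiplies the metric
$|dz|/|z^2-4|^{1/2}$ by exactly $2$. This accounts for the dimension
$\log 2/\log 2=1$ of its Julia set.

We construct $f$ so that all its pre-renormalizations $f_n$ are nearly
Chebyshev. Each $f_n$ lives at its own scale $\la_n$ and has its own copy of this
metric. We give the $n$th copy the weight $\sqrt{\la_n}$, strengthen its two
singularities slightly, and call the result $\si_n$. We then tile a punctured
disk by round annuli $A_n$ and prove that
\begin{equation}\label{key intro}
|Df_n|\cdot\si_n\circ f_n\ \ge\ (2-o(1))\sum_{m\geq 0}\si_m
\qquad\text{on }A_n .
\end{equation}
The right side involves all levels, while the left side involves only one. So
\eqref{key intro} can be raised to a power $\de$, integrated, and summed over
$n$, and the only loss is the degree $2$ of $f_n|A_n$. It follows that the map
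equal to $f_n$ on $A_n$ behaves like a map of degree $2$ with expansion
$2-o(1)$.

The analytic input is limited to the Koebe theorems. The polynomial $f$ is found
by the Intermediate Value Theorem, and its \emph{a priori} bounds come with the
construction.

\subsection{Some history}

The question whether all Feigenbaum Julia sets have dimension two was raised by
McMullen \cite{M2}. The negative answer in \cite{AL1} combines a recursive
quadratic estimate for the Poincar\'e series, a construction of nice fundamental
domains, area estimates in the principal nest of the Yoccoz puzzle, and a
comparison of the critical exponent with the dimension. Dudko and Sutherland
\cite{DS} treated the period doubling map, using results of \cite{AL1} and
rigorous computation. In the opposite direction, there are Feigenbaum Julia sets
of positive area \cite{AL3}.

The closest work to ours, and the simplest earlier proof known to us, is the
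companion paper \cite{AL2} of Avila and Lyubich. It starts from Sullivan's
renormalization fixed points and the real bounds. One recursion then bounds the
Poincar\'e series, and a second one shows that the area is zero. A theorem of
Bishop \cite{B} (or Theorem~C of \cite{AL1}) converts this into a dimension
bound, and straightening transfers the bound to a polynomial. None of these
steps is needed here.

We do take three ideas from \cite{AL2}: the choice of combinatorics closest to
Chebyshev, the comparison of $2^k$ preimages with derivatives $(2-\epsilon)^k$,
and the observation that the multiplier $4$ of the $\beta$-fixed point pays for a
passage near the critical point. Several other ingredients are classical. The
Chebyshev metric is an orbifold metric in the sense of Thurston and
Douady--Hubbard (see \cite[\S19]{Mi}). Describing a unimodal map by a univalent
inverse goes back to Epstein \cite{E}. The selection of the parameter is the
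usual argument with full families \cite{MS}. Letting all pre-renormalizations
act together is the point of view of McMullen's towers \cite{M2}. Our last step
is an easy case of the principle behind \cite{B}, and is proved directly. What
this note adds is the weighted sum of metrics and the inequality
\eqref{key intro}.

\subsection{Organization of the paper}

Section~\ref{background} fixes the terminology. In \S\ref{construction} we
construct $f$. The key inequality is proved in \S\ref{metric}, and the dimension
bound is deduced from it in \S\ref{dimension}. We end with two remarks in
\S\ref{remarks}.

\section{Background}\label{background}

\subsection{Notations and terminology}

We write $\D_r(z)$ for the open disk of radius $r$ about $z$, $\D_r=\D_r(0)$, and
$dA$ for the area element. Constants in $O(\cdot)$ and constants called $c$ are
absolute, with $c>0$. Throughout, $N$ is larger than a suitable absolute
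constant, and
\[
L=2^{N-2},\qquad \eta=\frac{10\log_2N}{N}.
\]
Thus $\eta$ is small and $L^\eta\ge N^5$, so that
\begin{equation}\label{constants}
L^\eta\ge\eta^{-5},\qquad L^{-1/2}\le\eta^2 .
\end{equation}

\subsection{Univalent maps}

We use the Koebe theorems in the following forms, for a univalent map $h$.
\begin{itemize}
\item[(K1)] If $h$ is defined on $\D_r(z)$, its image contains the disk of radius
$r|Dh(z)|/4$ about $h(z)$.
\item[(K2)] If $h$ is defined on $\D_r$ and $Dh(0)=1$, then $Dh(z)=1+O(|z|/r)$ for
$|z|\le r/2$.
\item[(K3)] If $h$ is defined on a domain $\Omega$ and $Q\subset\Omega$ is compact,
then $|h(x)-h(y)|\le C(Q,\Omega)|Dh(y)|$ for $x,y\in Q$.
\end{itemize}

\subsection{Feigenbaum maps}\label{defs}

A \emph{quadratic-like map} is a holomorphic branched double covering $g:U\to V$
between topological disks $U\Subset V$; its critical point will be $0$. The
\emph{filled Julia set} $K(g)$ consists of the points that never leave $U$, and
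$J(g)=\partial K(g)$. These sets are connected if and only if $0\in K(g)$.

The map $g$ is \emph{renormalizable} with period $p>1$ if $g^p$ has a
quadratic-like restriction around $0$ with connected filled Julia set $K'$, and
the little Julia sets $g^j(K')$, $0\le j<p$, are disjoint except possibly at their
$\beta$-fixed points. This restriction is a \emph{pre-renormalization}. The set
$K'$ is determined by $p$ \cite[Ch.~7]{M1}. Hence, if $g$ is real, the full
continuum $K'$ is real-symmetric, and so it meets $\R$ in an interval symmetric
about $0$. The least possible $p$ is the \emph{renormalization period}, and the
corresponding pre-renormalization, up to rescaling, is $Rg$.

An infinitely renormalizable map $f$ has \emph{bounded type} if the
renormalization periods of the $R^nf$ are bounded. It has \emph{a priori bounds}
if the $R^nf$ have representatives $U_n\to V_n$ with the moduli of
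$V_n\sm\overline{U_n}$ bounded away from zero. A \emph{Feigenbaum map} has both
properties.

\section{Nearly Chebyshev renormalization}\label{construction}

\subsection{A class of maps}

Let $\HH$ be the class of real-symmetric univalent maps $h$, defined on a disk
about $0$ of radius at least $L$, such that
\[
Dh(0)=1,\qquad a:=h(0)\in[3/2,3].
\]
With $h$ we associate the even map
\[
g(w)=h^{-1}(w^2).
\]
For instance, $h(z)=z+a$ gives $g(w)=w^2-a$. By (K2), every $h\in\HH$ satisfies
\begin{equation}\label{almost affine}
h(z)=z+a+O(1/L),\qquad Dh(z)=1+O(1/L)\qquad\text{on }\D_{10}.
\end{equation}
So $h(\D_{10})$ contains $0$ and lies in $\D_{14}$. Therefore
$g:U\to\D_{10}$ is quadratic-like, where $U=g^{-1}(\D_{10})\subset\D_4$, and
$g(0)\in(-4,0)$.

Consider the half-disks
\[
\Omega=\{|z|<3,\ \Re z>-1\},\qquad Q=\{|z|\le5/2,\ \Re z\ge0\}\subset\Omega .
\]
By \eqref{almost affine}, $\Re h>0.4$ and $|h|<6.1$ on $\Omega$. So the principal
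branch $G=\sqrt h$ is a univalent map $\Omega\to Q$ with $|G|>1/2$. It is
increasing on $\Omega\cap\R$, and $g\circ(\pm G)=\mathrm{id}$. On $Q$ we have
$|h|\ge1.4$, and hence $|DG|\le1/2$. Thus $G$ contracts the convex set $Q$ and has
a fixed point $\beta>0$, with
\begin{equation}\label{beta}
h(\beta)=\beta^2,\qquad 1.4\le\beta^2\le 6.25 .
\end{equation}

\subsection{The renormalization operator}

For $h\in\HH$ and $p\ge N$, let
\[
H=h\circ(-G^{p-1}):\Omega\to\C,\qquad \mu=-DH(0).
\]
The map $H$ is univalent and real-symmetric, and $0<\mu\le2^{2-p}\le1/L$. Define
\[
\tilde h(z)=(R_ph)(z)=\mu^{-2}H(-\mu z),\qquad z\in\D_{1/\mu}.
\]
Then $\tilde h$ is univalent and $D\tilde h(0)=1$. So $\tilde h\in\HH$ as soon as
$\tilde h(0)\in[3/2,3]$.

Let $\tilde g(w)=\tilde h^{-1}(w^2)$. The equation $z=\tilde g(w)$ says that
$h(-G^{p-1}(-\mu z))=(\mu w)^2$, that is, $g(-\mu w)=-G^{p-1}(-\mu z)$.
Applying $g$ repeatedly, we get
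\begin{equation}\label{orbit}
g^j(-\mu w)=\pm G^{p-j}(-\mu\tilde g(w))\quad(1\le j<p),\qquad
g^p(-\mu w)=-\mu\tilde g(w).
\end{equation}

\begin{lem}\label{selection}
For any integers $p_n\ge N$ there is $a\in[3/2,3]$ such that the maps
$h_0(z)=z+a$ and $h_{n+1}=R_{p_n}h_n$ all belong to $\HH$.
\end{lem}

\begin{proof}
Call a family of maps in $\HH$, parametrized continuously by a closed interval,
\emph{full} if $h(0)$ takes both values $3/2$ and $3$. (Continuity refers to
locally uniform convergence in $\D_L$.) The family $z+a$, $a\in[3/2,3]$, is full.
By taking nested intervals, it suffices to show that $R_p$ maps some subfamily of
any full family onto a full family.

We have $G^{p-1}(0)=\beta+O(1/L)$ and $\beta^2=\beta+a+O(1/L)$. Therefore
\[
\mu^2\tilde h(0)=h(-G^{p-1}(0))=a-\frac{1+\sqrt{1+4a}}2+O(1/L).
\]
This is negative for $a=3/2$ and greater than $1/2$ for $a=3$. So the continuous
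function $\tilde h(0)$ takes a negative value and a value greater than $L^2/2$.
Hence it maps some closed subinterval exactly onto $[3/2,3]$.
\end{proof}

From now on we fix such an $a$ and let $f(z)=z^2-a$. We denote by
$g_n,\beta_n,\mu_n$ the objects associated with $h_n$ and $p_n$. We also set
\[
\mu_{-1}=1/L,\qquad \la_{-1}=L,\qquad \la_{n+1}=\mu_n\la_n,\qquad
f_n=f^{\,p_0\cdots p_{n-1}},
\]
so that $\la_0=1$ and $f_0=f$. Then $h_n$ is univalent on $\D_{1/\mu_{n-1}}$.
By \eqref{orbit} and induction,
\begin{equation}\label{scaling}
f_n(\la_nw)=(-1)^n\la_n\,g_n(w)\qquad\text{whenever }
w^2\in h_n(\D_{1/\mu_{n-1}}).
\end{equation}

\begin{lem}\label{renormalizable}
For every $n\ge0$:
\begin{enumerate}
\item $h_n(-\beta_n)=O(\mu_n)$;
\item $K(g_n)$ is connected;
\item $g_n$ has renormalization period $p_n$, and $Rg_n=g_{n+1}$.
\end{enumerate}
In particular, $f$ is infinitely renormalizable with a priori bounds.
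\end{lem}

\begin{proof}
We omit the index $n$, and mark the objects of level $n+1$ by a tilde.

(1) Since $G(\beta)=\beta$, (K3) gives $h(-\beta)=H(\beta)=H(0)+O(\mu)$. Moreover,
$H(0)=\mu^2\tilde h(0)=O(\mu^2)$.

(2) The point $x=-\mu\tilde g(0)$ lies in $(0,\beta)$. By \eqref{orbit} and the
monotonicity of $G$,
\begin{equation}\label{critical orbit}
G(0)<|g^j(0)|=G^{p-j}(x)<\beta,\qquad 1\le j<p .
\end{equation}
Thus $g(0)>-\beta$. As $g$ increases on $[0,\beta]$ and fixes $\beta$, the
interval $[-\beta,\beta]$ is invariant, and $0\in K(g)$.

(3) By \eqref{orbit}, $g^p$ has a quadratic-like restriction with filled Julia set
$K'=-\mu K(\tilde g)\subset\D_{4\mu}$, which is connected by (2). For $1\le j<p$,
the set $g^j(K')$ lies in $\pm G(\Omega)\subset\{|z|>1/2\}$, so it misses $K'$.
Hence the little Julia sets are pairwise disjoint.

Suppose that $g$ were renormalizable with a period $j<p$. The central little
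Julia set would meet $\R$ in a symmetric interval $T\ni g^j(0)$. By
\eqref{critical orbit}, $T\supset[-G(0),G(0)]$, and so $g(T)\supset[g(0),0]$.
Then two little Julia sets would share an interval, which is impossible.

Finally, each $g_n$ is a quadratic-like map from a subdomain of $\D_4$ onto
$\D_{10}$. This gives the \emph{a priori} bounds.
\end{proof}

\section{The expanded metric}\label{metric}

\subsection{Annuli}

For $n\geq 0$, let
\[
r_n=\eta\sqrt{\la_{n-1}\la_n},\qquad A_n=\{r_{n+1}\le|z|<r_n\}.
\]
These annuli tile $B=\D_{r_0}\sm\{0\}$, where $5\le r_0=\eta\sqrt L<L$. When
considering a point $z\in A_n$, we write
\[
w=z/\la_n,\qquad \mu=\mu_n,\qquad \nu=\mu_{n-1},
\]
and omit the index of $h_n,g_n,\beta_n$. The condition $z\in A_n$ then reads
\begin{equation}\label{range}
\eta\sqrt\mu\le|w|<\eta/\sqrt\nu .
\end{equation}

\begin{lem}\label{almost quadratic}
The map $f_n|A_n$ is at most two-to-one, and $f_n(A_n)\subset\D_L$. For $z\in A_n$,
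relation \eqref{scaling} applies, and the numbers $t=|w^2-\beta^2|$ and
$t'=|g(w)^2-\beta^2|$ satisfy
\begin{equation}\label{t}
|Dg(w)|=(2+O(\eta))\,|w|,\qquad t'=(1+O(\eta))\;t\;|w^2+O(\mu)| .
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta=\D_{\eta/\nu}$. By (K1), $h(\Delta)$ contains the disk of radius
$\eta/(4\nu)$ about $h(0)$, and hence contains $\D_{\eta^2/\nu}$. So
$\zeta=g(w)=h^{-1}(w^2)$ is defined and lies in $\Delta$. Since
$\la_n\Delta=\D_{\eta\la_{n-1}}\subset\D_L$, the first assertion follows.

By (K2), $Dh=1+O(\eta)$ on $\Delta$. This gives the formula for $|Dg|$. Since
$\Delta$ is convex and contains $\pm\beta$, it also gives
\[
|\zeta-\beta|\,|\zeta+\beta|
=(1+O(\eta))\,|h(\zeta)-h(\beta)|\,|h(\zeta)-h(-\beta)| .
\]
Here $h(\zeta)=w^2$, $h(\beta)=\beta^2$, and $h(-\beta)=O(\mu)$ by
Lemma~\ref{renormalizable}.
\end{proof}

\subsection{The metric}

Let $\Phi(t)=t^{-1/2}\max(1,t^{-\eta})$, and define
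\[
\rho_n(w)=\Phi(|w^2-\beta_n^2|),\qquad
\si_n(z)=\la_n^{-1/2}\rho_n(z/\la_n),\qquad
\si=\sum_{n\ge0}\si_n .
\]
By \eqref{beta},
\begin{equation}\label{rho}
\rho_n(w)\ge\frac1{|w|+3}\ \text{ on }\C,\qquad
\rho_n(w)\le1\ \text{ for }|w|\le\frac12,\qquad
\rho_n(w)\le\frac2{|w|}\ \text{ for }|w|\ge5 .
\end{equation}

\begin{lem}\label{domination}
We have $\si\in L^2(\D_L)$. For $z\in A_n$,
\begin{equation}\label{others}
\si(z)\le\Bigl(1+O\bigl(\eta+\sqrt\mu/|w|\bigr)\Bigr)\,\si_n(z).
\end{equation}
\end{lem}

\begin{proof}
The singularities of $\rho_n^2$ have order $1+2\eta<3/2$, so they are uniformly
integrable. By \eqref{rho},
\[
\int_{\D_L}\si_n^2\,dA=\la_n\int_{|w|<L/\la_n}\rho_n^2\,dA
=O\bigl(\la_n\log(L/\la_n)\bigr).
\]
Since $\la_n\le L^{-n}$, the $L^2$-norms of the $\si_n$ are summable.

Let $z\in A_n$. If $m<n$, then $|z|/\la_m<r_{m+1}/\la_m\le1/2$. If $m>n$, then
$|z|/\la_m\ge r_m/\la_m\ge5$. So \eqref{rho} gives
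\[
\sum_{m\ne n}\si_m(z)\le\sum_{0\le m<n}\la_m^{-1/2}+\sum_{m>n}\frac{2\la_m^{1/2}}{|z|}
\le\la_n^{-1/2}\Bigl(2\sqrt\nu+\frac{4\sqrt\mu}{|w|}\Bigr).
\]
On the other hand, $\si_n(z)\ge\la_n^{-1/2}/(|w|+3)$. The ratio of these two
bounds is
\[
2|w|\sqrt\nu+6\sqrt\nu+4\sqrt\mu+12\sqrt\mu/|w| .
\]
The first three terms are $O(\eta)$ by \eqref{range} and \eqref{constants}.
\end{proof}

\subsection{The key inequality}

\begin{prop}\label{key}
There is an absolute constant $C_0>0$ such that, with $\Lambda=2-C_0\eta$,
\[
|Df_n(z)|\,\si_n(f_n(z))\ge\Lambda\,\si(z)
\]
for every $n\ge0$ and all but finitely many $z\in A_n$.
\end{prop}

\begin{proof}
We discard the finitely many points where $tt'=0$. By \eqref{scaling},
\[
E:=\frac{|Df_n(z)|\,\si_n(f_n(z))}{\si_n(z)}=|Dg(w)|\,\frac{\Phi(t')}{\Phi(t)} .
\]
We must show that $E\ge\Lambda\,\si(z)/\si_n(z)$.

\smallskip\noindent
\emph{Case 1: $|w|\ge\sqrt\mu/\eta$.}
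By \eqref{others}, $\si/\si_n\le1+O(\eta)$. Since $\mu\le\eta^2|w|^2$,
\eqref{t} gives $t'=(1+O(\eta))|w|^2t$. Hence
\[
E=(2+O(\eta))\,\frac{\max(1,t'^{-\eta})}{\max(1,t^{-\eta})} .
\]
If $t\ge1$, the last fraction is at least $1$. If $t<1$, then $|w|^2<8$ and
$t'\le9t$, so the fraction is at least $9^{-\eta}$. In both cases
$E\ge2-O(\eta)$, as required.

\smallskip\noindent
\emph{Case 2: $\eta\sqrt\mu\le|w|<\sqrt\mu/\eta$.}
By \eqref{others}, $\si/\si_n=O(1/\eta)$. By \eqref{constants}, $|w|\le1/2$, so
$\Phi(t)\le1$ and $t\le7$. Now \eqref{t} gives $|Dg(w)|\ge\eta\sqrt\mu$ and
$t'=O(\mu/\eta^2)$. Using $\Phi(t')\ge t'^{-1/2-\eta}$ and \eqref{constants}, we
obtain
\[
E\ge c\,\eta\sqrt\mu\,\bigl(\mu/\eta^2\bigr)^{-1/2-\eta}
\ge c\,\eta^3\mu^{-\eta}\ge c\,\eta^3L^\eta\ge c\,\eta^{-2}.
\]
As $\eta$ is small, this exceeds $2\si/\si_n$.
\end{proof}

\section{Area and dimension}\label{dimension}

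\subsection{Change of variables}

Define $F:B\to\D_L$ by $F=f_n$ and $DF=Df_n$ on $A_n$. Let $B_0=\D_L$ and
$B_{k+1}=F^{-1}(B_k)$, so that $B_k$ is the domain of $F^k$. For $z\in B_k$ there
is $m\geq 0$ with $F^k(z)=f^m(z)$ and $DF^k(z)=Df^m(z)$, where $DF^k$ is given by
the chain rule. Let
\[
\de_0=\frac{\log2}{\log\Lambda}=1+O(\eta),\qquad 1<\de_0<2 .
\]

\begin{lem}\label{sum}
If $\de_0<\de\le2$, then
$\displaystyle\sum_{k\ge0}\int_{B_k}|DF^k|^{2-\de}\,dA<\infty$.
\end{lem}

\begin{proof}
Let $\theta=2\Lambda^{-\de}<1$ and $\phi=\sum_n\si_n^\de$. Since $\de\ge1$, we have
$\phi\le\si^\de$. So $\phi$ is integrable on $\D_L$ by Lemma~\ref{domination}.
Also, $\phi\ge\si_0^\de\ge(L+3)^{-2}$ on $\D_L$.

Let $u\ge0$ be a measurable function on $\D_L$. By Proposition~\ref{key}, and
because $f_n:A_n\to\D_L$ is at most two-to-one,
\[
\int_{A_n}(u\circ f_n)\,|Df_n|^{2-\de}\phi\,dA
\le\Lambda^{-\de}\int_{A_n}\bigl((u\,\si_n^\de)\circ f_n\bigr)\,|Df_n|^2\,dA
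\le\theta\int_{\D_L}u\,\si_n^\de\,dA .
\]
Summing over $n$, we get
\[
\int_B(u\circ F)\,|DF|^{2-\de}\phi\,dA\le\theta\int_{\D_L}u\,\phi\,dA .
\]
Take $u=|DF^k|^{2-\de}$ on $B_k$ and $u=0$ elsewhere. By induction,
\[
\int_{B_k}|DF^k|^{2-\de}\phi\,dA\le\theta^k\int_{\D_L}\phi\,dA .
\]
Since $\phi$ is bounded below, the lemma follows.
\end{proof}

\subsection{Proof of Theorems A and B}

In view of Lemma~\ref{renormalizable}, it remains to show that
$\MD(K)\le\de_0$, where $K=K(f)\supset J(f)$. Note that $K\subset\D_4$ and that
$K$ contains the critical orbit.

Lemma~\ref{sum} with $\de=2$ shows that $\bigcap B_k$ has zero area. Only
countably many points are mapped to $0$ by an iterate of $f$. Hence for almost
every $z\in\D_L$ there is $k$ such that $z\in B_k$ and $|F^k(z)|\ge r_0\ge5$.

Write $F^k(z)=f^m(z)$. The disk $\D_1(f^m(z))$ misses $K$, so it contains no
critical values of $f^m$. Thus it carries a univalent branch of $f^{-m}$ taking
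its center to $z$, and the image of this branch misses $K$. By (K1),
\[
\dist(z,K)\ge\frac1{4\,|DF^k(z)|}.
\]
For $\de_0<\de<2$, Lemma~\ref{sum} now gives
\[
I:=\int_{\D_L}\dist(z,K)^{\de-2}\,dA
\le4\sum_{k\ge0}\int_{B_k}|DF^k|^{2-\de}\,dA<\infty .
\]
So for $\epsilon<1$, the $\epsilon$-neighborhood of $K$ has area at most
$I\epsilon^{2-\de}$. It follows that a maximal $\epsilon$-separated subset of $K$
has at most $4I\epsilon^{-\de}/\pi$ points, and the $\epsilon$-disks about these
points cover $K$. Letting $\de\to\de_0$, we conclude that
\[
\HD(J(f))\le\MD(K)\le\de_0=1+O\Bigl(\frac{\log N}{N}\Bigr).
\]
This proves Theorem~B. Theorem~A is the case $p_n\equiv N$ with $N$ large.\qed

\section{Remarks and an open problem}\label{remarks}

\subsection{Role of the combinatorics}

The choice of combinatorics enters the key inequality through
Lemma~\ref{renormalizable}(1): the distance from the critical value of $g_n$ to
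$-\beta_n$ is at most of the order of the next scaling factor $\mu_n$. This is
what makes the pole of the Chebyshev metric compensate for the critical point.
The argument says nothing about the complex combinatorics of high type treated in
\cite[\S9]{AL1}, or about the results of that paper on conformal measures.

\subsection{The rate}

The term $\log N/N$ comes from the extra exponent $\eta$ in $\Phi$, which is
needed only in Case~2 of Proposition~\ref{key}. We do not claim that it is sharp.

\begin{problem}
For the polynomials constructed here with $p_n\equiv N$, what is the order of
$\HD(J(f))-1$ as $N\to\infty$?
\end{problem}

\end{document}
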